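\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.25in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}[#1]}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rel}{\ge_{\mathrm{rel}}}
\newcommand{\norel}{\ngeq_{\mathrm{rel}}}
\newcommand{\ccv}{\ge_{\mathrm{c}}}
\newcommand{\sccv}{>_{\mathrm{c}}}

\title{Risk Aversion Reversals: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
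Models of noisy choice can predict that the more risk-averse of two individuals is the less likely to pick the safer of two lotteries. Sung and Wincelberg show that some continuous weak utility model avoids such reversals exactly when $ku_A-u_B$ is concave for some $k>0$, where $u_A$ and $u_B$ are the two Bernoulli utilities. We give a direct proof of this theorem that uses no lemmas. When a two-point risk is played with small probability, the first-order term in the difference of the two choice probabilities is the Jensen gap of one fixed linear combination of $u_A$ and $u_B$. If there are no reversals, this gap is never negative, which is the definition of concavity. The characterization for multinomial choice follows as well.
\end{abstract}

\section{Introduction}

Risk attitudes are usually measured from choices that contain errors. For the measurements to be easy to interpret, a person who is more averse to risk should be predicted to choose safer options more often. Logit and probit models with CARA or CRRA utility do not have this property \citep{wilcox,ab}, which raises the question of whether the noise or the utility is at fault.

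\citet{sw} answer this question for a broad class of models, in which noise may differ across individuals and vary continuously across menus. Suppose that $A$ is more risk-averse than $B$. Their main theorem says that the noise can be chosen so as to avoid all reversals if and only if $ku_A-u_B$ is concave for some $k>0$. Sufficiency is immediate. They prove necessity through three lemmas, which produce lotteries with a large ratio of utility differences and then control the two noise densities uniformly along a family of menus.

In this paper, we replace these lemmas with one first-order expansion (Theorem~\ref{th:main}). We read the constant $k$ off the noise at a single menu and check that $ku_A-u_B$ satisfies the definition of concavity. The only analytic tool is the definition of the derivative at zero.

\medskip

An example shows the mechanism. Alice has utility $u_A(x)=-1/x$, and Boris, who is less risk-averse, has utility $u_B(x)=\ln x$. Both make logit errors. Boris's noise scale is $1$, while Alice's is the reciprocal of the average expected payoff in the menu, so that she is more careful at higher stakes. They choose between \$10 for sure and an even chance of \$5 or \$15. The choice is carried out with probability $1/n$, and otherwise they receive \$1. Table~\ref{tab:example} gives their probabilities $\rho_A$ and $\rho_B$ of choosing the safer option.

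\begin{table}[H]
\centering
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}lccccc}
\toprule
$n$ & $\rho_A$ & & $\rho_B$ & $n(\rho_A-\frac12)$ & $n(\rho_B-\frac12)$\\
\midrule
$1$  & 0.5826 & $>$ & 0.5359 & 0.0826 & 0.0359\\
$2$  & 0.5229 & $>$ & 0.5180 & 0.0458 & 0.0359\\
$5$  & 0.5047 & $<$ & 0.5072 & 0.0233 & 0.0360\\
$10$ & 0.5016 & $<$ & 0.5036 & 0.0158 & 0.0360\\
Limit & 0.5000 & & 0.5000 & 0.0083 & 0.0360\\
\bottomrule
\end{tabular*}
\caption{Choice probabilities when the choice matters with probability $1/n$.}
\label{tab:example}
\end{table}

Both probabilities tend to one half, and the last two columns record how fast. Their limits are $\frac14\cdot\frac1{30}$ and $\frac14\cdot\frac12\ln\frac43$. In each product, the second factor is the Jensen gap $u_i(10)-\frac12u_i(5)-\frac12u_i(15)$. The first factor depends only on the noise at the menu in which both options pay \$1, so it is the same for every gamble. To avoid reversals, $u_A-u_B$ would therefore need a non-negative Jensen gap on every gamble. That is, it would have to be concave. Our proof is this calculation with general utilities and noise.

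\subsection{Related Literature}

Failures of monotonicity in Fechnerian models of risky choice were identified by \citet{wilcox}, \citet{blavatskyy}, and \citet{ab}. \citet{ks} respond by asking for monotonicity on a smaller set of lottery pairs. Noise that varies with the menu is studied by \citet{hey} and \citet{bz}, among others.

The closest work is \citet{sw}, which contains the only earlier proof of Theorem~\ref{th:main} that we know of. The framework, Theorems~\ref{th:main} and~\ref{th:apu}, Corollary~\ref{cor:cara}, and the sufficiency arguments are theirs. So is the idea of mixing a pair of lotteries into a fixed menu of indifferent options, where the slopes of the noise functions govern choice. Our contribution is the shorter argument for necessity. Section~\ref{sec:compare} describes which steps it removes.

\medskip

In deterministic choice, \citet{ross} compares risk attitudes by requiring $ku_A-u_B$ to be both concave and decreasing. Our way of obtaining concavity is borrowed from the local utility analysis of \citet{machina}, in which a smooth preference that is averse to mean-preserving spreads has a concave derivative with respect to probabilities. \citet{mn} extend Ross's comparison to such preferences. We apply this reasoning to the difference of two choice probabilities, although we use no result from these papers.

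\section{Preliminaries}

We work in the setting of \citet{sw}. Outcomes lie in an open interval $I$. Their baseline case is $I=\R$, and $I=(0,\infty)$ accommodates CRRA utility. A \emph{lottery} is a random variable on a fixed non-atomic probability space that takes values in a compact subset of $I$. We write $\cL$ for the set of lotteries and identify an outcome with the lottery that pays it for sure. A \emph{vNM utility} has the form $U(X)=\E{u(X)}$, where $u\colon I\to\R$ is continuous, concave, and strictly increasing.

We write $S\ccv R$ if $\E{g(S)}\ge\E{g(R)}$ for every concave $g\colon I\to\R$, and $S\sccv R$ if in addition the inequality is strict for some such $g$.\footnote{Testing against concave functions on $\R$ gives the same order, since a concave function on $I$ can be extended from any compact subinterval to $\R$ by supporting lines.} In the latter case $S$ is \emph{safer} than $R$.

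Each individual $i\in\{A,B\}$ has a vNM utility $U_i=\E{u_i}$ and picks $X$ over $Y$ with probability $\rho_i(X,Y)$. Throughout, $A$ is \emph{more risk-averse} than $B$, meaning that $u_A\circ u_B^{-1}$ is concave and not affine.

\begin{definition}
A \emph{reversal} is a pair $S\sccv R$ with $\rho_A(S,R)<\rho_B(S,R)$. The utilities $U_A,U_B$ \emph{imply reversals} in a class of models if a reversal exists however the two individuals' noise is specified within that class.
\end{definition}

Finally, we write $U_A\rel U_B$ if $ku_A-u_B$ is concave for some $k>0$. When the utilities are twice differentiable and $u_A''<0$, this says that the curvature ratio $u_B''/u_A''$ is bounded.

\section{Weak Utility Models}

Let $\cF$ be the set of continuously differentiable functions $F\colon\R\to[0,1]$ with $F'>0$ and $F(t)+F(-t)=1$. In particular, $F(0)=\frac12$. A \emph{weak expected utility} (WEU) model $(U,F,\sigma)$ has choice probabilities
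\[
\rho(X,Y)=F\left(\frac{U(X)-U(Y)}{\sigma(X,Y)}\right),
\]
where $F\in\cF$ and the scale $\sigma\colon\cL\times\cL\to(0,\infty)$ is symmetric. Constant scales give the Fechnerian models, which include logit and probit.

We write $X_n\to X$ if $\E{|g(X_n)-g(X)|}\to0$ for every continuous $g\colon I\to\R$. The model is \emph{continuous} if $X_n\to X$ and $Y_n\to Y$ imply $\sigma(X_n,Y_n)\to\sigma(X,Y)$.

\subsection{Characterization}

\begin{theorem}[Sung and Wincelberg]\label{th:main}
In the class of continuous WEU models, $U_A,U_B$ imply reversals if and only if $U_A\norel U_B$.
\end{theorem}

\begin{proof}
Suppose that $ku_A-u_B$ is concave for some $k>0$. Then $k(U_A(S)-U_A(R))\ge U_B(S)-U_B(R)$ whenever $S\ccv R$, so there is no reversal under $F_A=F_B$, $\sigma_A\equiv1/k$, and $\sigma_B\equiv1$.

Conversely, suppose that the continuous models $(U_A,F_A,\sigma_A)$ and $(U_B,F_B,\sigma_B)$ have no reversal. Fix $z\in I$ and let $\kappa_i=F_i'(0)/\sigma_i(z,z)>0$. We show that $\kappa_Au_A-\kappa_Bu_B$ is concave.

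Take $x\ne y$ in $I$ and $\theta\in(0,1)$. Let $m=\theta x+(1-\theta)y$, and denote the Jensen gap of a function $g$ by
\[
J(g)=g(m)-\theta g(x)-(1-\theta)g(y).
\]
Since the probability space is non-atomic, for each $n\ge1$ there are lotteries with
\[
(S_n,R_n)=
\begin{cases}
(m,x) & \text{with probability } \theta/n,\\
(m,y) & \text{with probability } (1-\theta)/n,\\
(z,z) & \text{with probability } 1-1/n.
\end{cases}
\]
Then $\E{g(S_n)}-\E{g(R_n)}=J(g)/n$ for every $g$. This is non-negative for concave $g$ and positive for $g(t)=-t^2$, so $S_n\sccv R_n$. Both lotteries take values in $\{x,y,m,z\}$ and equal $z$ with probability tending to one. Hence both converge to $z$, and $\sigma_i(S_n,R_n)\to\sigma_i(z,z)$. Since $F_i(t)=\frac12+F_i'(0)t+o(t)$ as $t\to0$,
\begin{equation}\label{eq:expansion}
\rho_i(S_n,R_n)=F_i\left(\frac{J(u_i)}{n\,\sigma_i(S_n,R_n)}\right)=\frac12+\frac{\kappa_iJ(u_i)}{n}+o\left(\frac1n\right).
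\end{equation}
As $\rho_A(S_n,R_n)\ge\rho_B(S_n,R_n)$ for all $n$, it follows that $J(\kappa_Au_A-\kappa_Bu_B)\ge0$. The constants $\kappa_i$ do not depend on $x$, $y$, or $\theta$, so $\kappa_Au_A-\kappa_Bu_B$ is concave. Thus $U_A\rel U_B$, with $k=\kappa_A/\kappa_B$.
\end{proof}

The proof does not differentiate the utilities. Its second half uses only that $F_i(0)=\frac12$, that $F_i$ has a positive derivative at the point $0$, and that $\sigma_i$ is continuous at the one menu $(z,z)$. It also locates the reversals: any $x,y,\theta$ at which $\kappa_Au_A-\kappa_Bu_B$ violates concavity make $(S_n,R_n)$ a reversal for all large $n$.

For coefficients $a>b>0$, the curvature ratio is $(b/a)\ee^{(a-b)x}$ under CARA utility, where $u_A'(x)=\ee^{-ax}$ and $u_B'(x)=\ee^{-bx}$. It is $(b/a)x^{a-b}$ under CRRA utility, where $u_A'(x)=x^{-a}$ and $u_B'(x)=x^{-b}$. Neither ratio is bounded, so we recover the leading application.

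\begin{corollary}[Sung and Wincelberg]\label{cor:cara}
Two CARA utilities, or two CRRA utilities, with different positive coefficients imply reversals in the class of continuous WEU models.
\end{corollary}

\subsection{Comparison with the Original Proof}\label{sec:compare}

The proof of necessity in \citet[Appendix C]{sw} has three steps. The first introduces an auxiliary order, absolute concavity, and characterizes reversals under identical Fechnerian noise. Applied to every multiple of $U_A$, it shows that
\[
\frac{U_B(S)-U_B(R)}{U_A(S)-U_A(R)}
\]
is unbounded over $S\sccv R$ when $U_A\norel U_B$. The second shows that the rescaled densities $F'(t/\sigma_n)/\sigma_n$ converge uniformly on compact sets when the scales converge. The third selects a pair with a large ratio and mixes it into an indifferent menu. It then bounds both densities near zero, uniformly in the mixing weight, and integrates the bounds to compare the choice probabilities.

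We keep the mixing and drop the rest. Because we verify concavity directly, we need neither the auxiliary order nor the ratio. Because \eqref{eq:expansion} leaves the varying scale inside the argument of a fixed function $F_i$, there is no family of densities to control. Convergence of a sequence of numbers takes the place of the uniform estimates, and continuity of $F_i'$ is never used.

One might hope to drop the mixing too, for instance by comparing sure amounts with even-chance gambles at ever higher stakes. The next result, which plays no part in the proof of Theorem~\ref{th:main}, shows that such menus cannot suffice.

\begin{proposition}\label{prop:rare}
Let $U_A,U_B$ be CARA utilities with coefficients $a>b>0$, and let $\eta\in(0,1)$. There are continuous WEU models for $A$ and $B$ such that, in every reversal $(S,R)$, the lottery $S$ is non-degenerate and $R$ equals its essential supremum with probability less than $\eta$.
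\end{proposition}

Proposition~\ref{prop:rare} is proved in Appendix~\ref{ap:rare}. It shows that a family of menus that detects reversals for every noise specification must include non-degenerate safer options and arbitrarily unlikely outcomes. The pairs $(S_n,R_n)$ supply both, with at most two outcomes in $S_n$ and three in $R_n$.

\section{Multinomial Choice}

\citet{sw} extend their characterization to finite menus $M\subset\cL$, using the \emph{additive perturbed utility} (APU) model of \citet{fis}. We include this extension so that both of their theorems are proved in one place. In a \emph{smooth} APU model $(U,c)$, the vector of choice probabilities $\rho^M$ maximizes
\[
\sum_{X\in M}\bigl(p(X)U(X)-c(p(X))\bigr)
\]
over probability vectors $p$ on $M$. The cost $c\colon[0,1]\to\R\cup\{\infty\}$ is convex, is twice continuously differentiable with $c''>0$ on $(0,1)$, and satisfies $c'(p)\to-\infty$ as $p\to0$.

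\begin{definition}
A \emph{compound reversal} is a menu $M$ such that
\[
\sum_{X\in M}\bigl(\rho_A^M(X)-\rho_B^M(X)\bigr)\E{g(X)}
\]
is non-positive for every concave $g$ and negative for some concave $g$.
\end{definition}

In such a menu, the lottery that results from $B$'s random choice is safer than the one that results from $A$'s.

\begin{theorem}[Sung and Wincelberg]\label{th:apu}
In the class of smooth APU models, $U_A,U_B$ imply compound reversals if and only if $U_A\norel U_B$.
\end{theorem}

Theorem~\ref{th:apu} is proved in Appendix~\ref{ap:apu}. As in the original, one direction reduces to Theorem~\ref{th:main}, so it too now rests on \eqref{eq:expansion} alone.

\section{Conclusion}

Any two-point risk, if it is played rarely enough, yields a menu close to one fixed menu of identical sure payments. Continuous noise is nearly constant there, so a single pair of slopes governs the comparison of the two individuals on all such risks. This is why continuous menu-dependent noise can avoid reversals only for those utilities for which constant noise already does. The argument does not cover scales that vanish as the two lotteries approach each other, such as scales given by a distance, which lie outside the theorem.

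\appendix

\section{Proof of Proposition~\ref{prop:rare}}\label{ap:rare}

We let $B$'s noise grow with the stakes at the rate of the curvature ratio.

\begin{proof}[Proof of Proposition~\ref{prop:rare}]
Take $F_A=F_B$, $\sigma_A\equiv1$, and
\[
\sigma_B(X,Y)=\frac1\eta\,\E{\ee^{(a-b)X}+\ee^{(a-b)Y}},
\]
which is positive, symmetric, and continuous. Let $S\sccv R$, and for $w\in\R$ put $h_w=\ee^{(a-b)w}u_A-u_B$. The pair $(S,R)$ is not a reversal if some $w$ satisfies
\begin{equation}\label{eq:two}
\ee^{(a-b)w}\le\sigma_B(S,R)\qquad\text{and}\qquad\E{h_w(S)}\ge\E{h_w(R)}.
\end{equation}
Indeed, since $U_A(S)\ge U_A(R)$, these inequalities give
\[
U_B(S)-U_B(R)\le\ee^{(a-b)w}\bigl(U_A(S)-U_A(R)\bigr)\le\sigma_B(S,R)\bigl(U_A(S)-U_A(R)\bigr).
\]
The derivative $h_w'(t)=\ee^{-bt}(\ee^{(a-b)(w-t)}-1)$ is non-negative and decreasing for $t\le w$, and negative for $t>w$. Hence $h_w$ is maximized at $w$, and $t\mapsto h_w(\min\{t,w\})$ is concave.

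If $S$ is degenerate, let $w$ be its value. The first inequality in \eqref{eq:two} is then immediate, and the second holds because $w$ maximizes $h_w$.

If $R$ equals its essential supremum with probability at least $\eta$, let $w$ be that supremum. The first inequality holds because $\E{\ee^{(a-b)R}}\ge\eta\,\ee^{(a-b)w}$. Applying $S\ccv R$ to the concave function $\min\{w-t,0\}$ shows that $S\le w$ almost surely. Applying it to $h_w(\min\{t,w\})$ then gives the second inequality.
\end{proof}

\section{Proof of Theorem~\ref{th:apu}}\label{ap:apu}

The reduction to binary menus below follows \citet[Appendix G]{sw}. The other direction is their revealed-preference inequality, written out for multinomial logit.

\begin{proof}[Proof of Theorem~\ref{th:apu}]
Suppose that $h=ku_A-u_B$ is concave for some $k>0$. The costs $c_A(p)=(p\ln p)/k$ and $c_B(p)=p\ln p$ give $\rho_A^M(X)\propto\ee^{kU_A(X)}$ and $\rho_B^M(X)\propto\ee^{U_B(X)}$. Thus $\E{h(X)}$ differs from $\ln\rho_A^M(X)-\ln\rho_B^M(X)$ by a constant on $M$, and
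\[
\sum_{X\in M}\bigl(\rho_A^M(X)-\rho_B^M(X)\bigr)\E{h(X)}
=\sum_{X\in M}\bigl(\rho_A^M(X)-\rho_B^M(X)\bigr)\ln\frac{\rho_A^M(X)}{\rho_B^M(X)}.
\]
Each term on the right is non-negative. Either the sum is positive or $\rho_A^M=\rho_B^M$, and in neither case is $M$ a compound reversal.

Now suppose that $U_A\norel U_B$. Given a smooth APU model $(U,c)$, let $\gamma(p)=c'(p)-c'(1-p)$ on $(0,1)$. This function has a continuous positive derivative and satisfies $\gamma(1-p)=-\gamma(p)$. For $p<\frac12$ we have $\gamma(p)\le c'(p)-c'(\frac12)$, which tends to $-\infty$ as $p\to0$. Hence $\gamma$ maps $(0,1)$ onto $\R$, and $\gamma^{-1}\in\cF$. On a menu $\{X,Y\}$, the APU objective is concave in $p=p(X)$ with derivative $U(X)-U(Y)-\gamma(p)$, so $X$ is chosen with probability $\gamma^{-1}(U(X)-U(Y))$.

On binary menus, any smooth APU models for $A$ and $B$ are therefore WEU models with $\sigma_i\equiv1$. By Theorem~\ref{th:main} they have a reversal $(S,R)$. For $M=\{S,R\}$, the sum in the definition of a compound reversal equals
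\[
\bigl(\rho_A(S,R)-\rho_B(S,R)\bigr)\bigl(\E{g(S)}-\E{g(R)}\bigr).
\]
The first factor is negative and $S\sccv R$, so $M$ is a compound reversal.
\end{proof}

\end{document}
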